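\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\F}{{\mathcal{F}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\I}{{\mathcal{I}}}
\newcommand{\J}{{\mathcal{J}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\U}{{\mathcal{U}}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Ideals and the radical of the parabolic algebra]{Closed ideals and the radical\\ of the parabolic algebra}
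\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parabolic algebra $\A_p$ is generated, as a weakly closed algebra on $L^2(\bR)$, by the right shifts and the positive modulations. Every invariant subspace of a finite ampliation of $\A_p$ is shown to split into members of $\Lat\A_p$. It follows that all weakly closed $\A_p$-modules are reflexive, as in the Erdos--Power theorem for nest algebras. The weak$^*$-closed ideals are parametrised by the closed upper subsets of a quadrant, and such an ideal is weakly closed exactly when its set is convex. Also, the Jacobson radical is characterised by means of finite families of invariant subspaces. Ringrose's criterion fails for the nests in $\Lat\A_p$, but it is shown to hold on a weak$^*$-dense ideal when the nests are replaced by the upper sets of the time-frequency plane.
\end{abstract}
\maketitle

\section{Introduction}
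For real $\lambda$ and $\mu$ define unitary operators on $\H=L^2(\bR)$ by
\[
M_\lambda f(x)=e^{i\lambda x}f(x),\qquad D_\mu f(x)=f(x-\mu).
\]
The \emph{parabolic algebra} $\A_p$ is the closure, in the weak operator topology, of the algebra generated by these operators for $\lambda,\mu\geq0$. Katavolos and Power \cite{kat-pow} identified it with the intersection of the Volterra and analytic nest algebras, and they showed that its invariant subspaces form a continuum of nests which fill out a disc. Kastis and Power \cite{kas-pow} later posed four problems about its structure. The fourth, on zero divisors, has been settled by Qin \cite{qin}, and the third concerns distance formulae. The first two ask for the weakly closed ideals and for an analogue of Ringrose's description of the Jacobson radical, and these are our subject. Throughout, \emph{weakly closed} refers to the weak operator topology.

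Recall that Erdos and Power \cite{erd-pow} described each weakly closed bimodule of a nest algebra by an order homomorphism of the nest. This rests on a plentiful supply of rank one operators, whereas $\A_p$ has no nonzero finite rank operators and no nontrivial projections. In Section \ref{s:modules} we prove that the same description nevertheless holds for $\A_p$, and that even the one-sided modules are reflexive. The reason is a splitting theorem: after a linear change of basis in $\bC^n$, every invariant subspace for $\A_p\otimes I_n$ is a direct sum of invariant subspaces for $\A_p$.

The ideal problem is solved in Section \ref{s:ideals}, and here the analogy with nest algebras breaks down, since the answer depends on the topology. A weak$^*$-closed ideal is spanned by the unitaries $M_\lambda D_\mu$ which it contains, and their parameters may form any closed upper subset of the quadrant. Taking the weak closure replaces this set by its closed convex hull. The nonzero weakly closed ideals are thereby parametrised by the nonnegative concave functions on a half-line.

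Recall also that, by Ringrose's theorem \cite{rin}, an operator is in the radical of a nest algebra when its diagonal blocks can be made arbitrarily small by a finite partition of the nest. Hopenwasser \cite{hop-rad} proposed the extension to commutative lattices, and Davidson and Orr \cite{dav-orr} proved it for lattices generated by two commuting nests. In Section \ref{s:radical} we give a necessary and sufficient condition, in terms of finite families from the noncommutative lattice $\Lat\A_p$, for an arbitrary operator of $\A_p$ to be in the radical. In contrast with Ringrose's partitions, the family may depend on a test vector, and we do not know whether this can always be avoided.

In the final section we obtain a criterion with no such dependence, in which the time-frequency plane is partitioned by finitely many decreasing curves. It is necessary for every operator in the radical, and it leads to a complete description of the radical within a weak$^*$-dense ideal and among the uniformly continuous operators. It also shows that the radical is strictly larger than the part accounted for by the nests of $\Lat\A_p$.

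\section{The parabolic algebra}\label{s:prelim}
We first fix notation and collect some facts from \cite{kat-pow} and \cite{kas-pow}. For the standard formulae of time-frequency analysis see Folland \cite{fol}.

Let $Q=[0,\infty)^2$ and $e=(1,1)$, and write $W_z=M_\lambda D_\mu$ for $z=(\lambda,\mu)\in\bR^2$. These unitaries act irreducibly, and $W_zW_{z'}$ is a unimodular multiple of $W_{z+z'}$. An \emph{upper set} is a closed set $S\subseteq\bR^2$ with $S+Q\subseteq S$. We write $\I(S)$ for the weak$^*$-closed span of $\{W_z:z\in S\}$. It is known that $\A_p=\I(Q)$.

Let $\alpha_w(T)=W_wTW_w^*$. For $w=(a,b)$ we have
\begin{equation}\label{e:alpha}
\alpha_w(W_z)=e^{i[w,z]}W_z,\qquad [w,z]=a\mu-b\lambda.
\end{equation}
For a finite measure $\nu$ on $\bR^2$ the map $\alpha_\nu=\int\alpha_w\,d\nu(w)$ is weak$^*$-continuous and multiplies $W_z$ by $\hat\nu(z)=\int e^{i[w,z]}d\nu(w)$. If $z\notin S$ we may choose $\hat\nu$ to vanish on $S$ but not at $z$, and so
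\begin{equation}\label{e:member}
W_z\in\I(S)\iff z\in S.
\end{equation}

The map $a\mapsto W(a)=\int a(z)W_z\,dz$ extends to a bijection from $L^2(\bR^2)$ to the Hilbert--Schmidt class $\C_2$, with $\|W(a)\|_2^2=2\pi\|a\|_2^2$. In particular
\[
E_n=n^2\int_Qe^{-n(\lambda+\mu)}W_z\,dz
\]
is a Hilbert--Schmidt contraction in $\A_p$. Both $E_n$ and $E_n^*$ tend strongly to $I$.

The nontrivial invariant subspaces of $\A_p$ are
\[
K_{t,s}=e^{itx-isx^2/2}H^2(\bR)\quad(0\leq s<\infty),\qquad K_{t,\infty}=L^2[t,\infty),
\]
for $t\in\bR$. For fixed $s$ they decrease continuously from $\H$ to $\{0\}$ as $t$ increases, and they form a nest $\N_s$. The Volterra nest is $\N_\infty$ and its algebra is denoted $\A_v$. A direct calculation gives
\begin{equation}\label{e:shift}
W_zK_{t,s}=K_{t+\ell_s(z),s},\qquad \ell_s(z)=\lambda+s\mu,\quad\ell_\infty(z)=\mu.
\end{equation}

Square brackets around a set denote its closed linear span, and $r(T)$ is the spectral radius. An element $T$ of a unital Banach algebra $\A$ belongs to the Jacobson radical $\Rad\A$ if and only if $r(AT)=0$ for all $A\in\A$.

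\section{Finite ampliations and weakly closed modules}\label{s:modules}
If $v_1,\dots,v_n$ is a basis of $\bC^n$, not necessarily orthogonal, and $K_1,\dots,K_n$ belong to $\Lat\A_p$, then
\begin{equation}\label{e:split}
K_1\otimes v_1+\dots+K_n\otimes v_n
\end{equation}
is a closed subspace of $\H\otimes\bC^n$ which is invariant for $\A_p\otimes I_n$.

\begin{thm}\label{t:split}
Every closed invariant subspace for $\A_p\otimes I_n$ has the form \eqref{e:split}.
\end{thm}

The proof has three steps. We represent the subspace by a unitary matrix function, we derive a differential equation for this function, and we factorise the solution. The second step is a matrix counterpart of the cocycle argument of \cite{kat-pow}. Below, $H^2$ and $H^\infty$ are the vector and matrix Hardy spaces of the upper half-plane.

\begin{lemma}\label{l:ode}
Let $\Theta$ be a measurable unitary matrix function on $\bR$ such that $\Theta H^2$ is invariant under $M_\lambda D_\mu$ whenever $\lambda\geq|\mu|$. Then $\Theta^{-1}$ agrees almost everywhere with an entire function $\Psi$ satisfying
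\begin{equation}\label{e:ode}
\Psi'(\zeta)=i(\zeta G_1+G_0)\Psi(\zeta),
\end{equation}
where $G_0$ and $G_1$ are constant self-adjoint matrices.
\end{lemma}

\begin{proof}
Put $U_\mu(x)=\Theta(x)^*\Theta(x-\mu)$. By hypothesis $e^{i|\mu|x}U_\mu\in H^\infty$. Since $U_\mu(x)^*=U_{-\mu}(x-\mu)$, we also have $e^{i|\mu|x}U_\mu^*\in H^\infty$. Thus the Fourier transform of $U_\mu$ is supported in $[-|\mu|,|\mu|]$, and $U_\mu$ is an entire function with
\begin{equation}\label{e:type}
\|U_\mu(\zeta)\|\leq e^{|\mu||\operatorname{Im}\zeta|}.
\end{equation}
The map $\mu\mapsto U_\mu$ is continuous into $L^1_{\rm loc}(\bR)$. By Montel's theorem it is therefore continuous for locally uniform convergence on $\bC$.

For $\varphi\in C_c^\infty(\bR)$ let $V_\varphi=\int\varphi(\mu)U_\mu\,d\mu$. This function is entire and $\Theta V_\varphi=\Theta*\varphi$ almost everywhere on $\bR$. Given $R$, choose $\varphi\geq0$ with integral 1 and with support so close to 0 that $V_\varphi$ is invertible on $|\zeta|<R$. Then $\Theta$ may be taken to be smooth on $(-R,R)$, and differentiation gives
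\[
\Theta^{-1}\Theta'=(V_{\varphi'}-V_\varphi')V_\varphi^{-1}.
\]
Since $R$ is arbitrary, $L=\Theta^{-1}\Theta'$ extends to an entire function. The linear equation $\Theta'=\Theta L$ now extends $\Theta$ to an invertible entire function.

It follows that $U_\mu(\zeta)=I-\mu L(\zeta)+O(\mu^2)$. Using \eqref{e:type} with both signs of $\mu$ we obtain
\[
|\operatorname{Re}\langle L(\zeta)v,v\rangle|\leq|\operatorname{Im}\zeta|\,\|v\|^2.
\]
So each function $\langle L(\zeta)v,v\rangle$ is affine, and is purely imaginary on $\bR$. Hence $L(\zeta)=-i(\zeta G_1+G_0)$ with $G_0,G_1$ self-adjoint, and $\Psi=\Theta^{-1}$ satisfies $\Psi'=-L\Psi$.
\end{proof}

Equation \eqref{e:ode} is the multistate Landau--Zener equation. We shall use Sibuya's block diagonalisation theorem, in the following form (Wasow \cite[Theorem 12.2]{was}). Let $q\geq0$ be an integer, and let $A(\zeta)$ be a holomorphic matrix function for large $|\zeta|$ in a sector of angle less than $\pi/(q+1)$. Suppose that $A$ has an asymptotic expansion $\sum_{j\geq0}A_j\zeta^{-j}$, where $A_0$ is block diagonal and distinct blocks have no common eigenvalue. Then in any smaller sector there is a holomorphic function $P\sim I+\sum_{j\geq1}P_j\zeta^{-j}$ such that the substitution $\Psi=PZ$ takes $\Psi'=\zeta^qA\Psi$ to a block diagonal system.

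For $2\times2$ matrices the next factorisation is a form of the parabolic cylinder model which is familiar in Riemann--Hilbert theory \cite{dei-zho}.

\begin{lemma}\label{l:factor}
Let $\Psi$ be a matrix solution of \eqref{e:ode} which is unitary on $\bR$. Then $\Psi=Y\Lambda C$, where $C$ is a constant invertible matrix, $Y$ and $Y^{-1}$ are in $H^\infty$, and $\Lambda$ is diagonal with entries $e^{i(s_j\zeta^2/2+b_j\zeta)}$, for real numbers $s_j,b_j$.
\end{lemma}

\begin{proof}
We work first in a narrow sector about the positive imaginary axis. Apply the theorem above with $q=1$ and with the blocks given by the eigenspaces of $G_1$. The new coefficient matrix is
\[
i\zeta G_1+i(G_0+G_1P_1-P_1G_1)+O(\zeta^{-1}),
\]
and it has a full asymptotic expansion. The commutator has zero diagonal blocks. Thus the block for the eigenvalue $s$ is $is\zeta+iG_0^{(s)}+O(\zeta^{-1})$, where $G_0^{(s)}$ is a compression of $G_0$ and so is self-adjoint.

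Remove the scalar factor $e^{is\zeta^2/2}$ from the solutions for this block. Apply the theorem again, with $q=0$ and the eigenspaces of $G_0^{(s)}$, and for each eigenvalue $b$ remove the factor $e^{ib\zeta}$. What remains are systems $Z'=O(\zeta^{-1})Z$. By Gronwall's inequality their fundamental matrices, and the inverses of these, grow at most polynomially. We conclude that there are $\Lambda$ and $C$ as stated, and $\delta>0$, such that $Y=\Psi C^{-1}\Lambda^{-1}$ and $Y^{-1}$ have polynomial growth for $|\arg\zeta-\pi/2|\leq\delta$.

The functions $Y^{\pm1}$ are entire, of order at most 2, and bounded on $\bR$. The two remaining sectors of the upper half-plane have angle less than $\pi/2$, so the Phragm\'en--Lindel\"of theorem gives polynomial growth there as well. A second application, to the half-plane, shows that $Y^{\pm1}\in H^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
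It is enough to obtain \eqref{e:split} with closed subspaces $K_j$, since these are then automatically invariant. This property is preserved by unitaries $Z\otimes I_n$. Let $Z$ be the Fourier multiplier with symbol $e^{i\xi^2/2}$, for which $ZW_{(\lambda,\mu)}Z^*$ is a scalar multiple of $W_{(\lambda,\mu-\lambda)}$. We are reduced to a subspace $N$ which is invariant under $M_\lambda D_\mu$ for $\lambda\geq|\mu|$.

For all real $\lambda,\mu,t$ we have $M_\lambda D_\mu(M_tN)\subseteq M_{t+\lambda-|\mu|}N$. Hence the intersection and the closed union of the spaces $M_tN$ are invariant under every $W_z$. By irreducibility they are $\H\otimes V_0$ and $\H\otimes V_1$, for subspaces $V_0\subseteq V_1\subseteq\bC^n$. Splitting off the orthogonal summand $\H\otimes V_0$, and working in $\H\otimes(V_1\ominus V_0)$, we may assume that the intersection is zero and the union is dense.

By the Lax--Halmos theorem \cite{hel}, \cite{lax}, such a subspace is $\Theta H^2$ for a unitary matrix function $\Theta$. The two lemmas now give
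\[
N=C^{-1}\Lambda^{-1}Y^{-1}H^2=C^{-1}\Lambda^{-1}H^2,
\]
and this has the required form, with the columns of $C^{-1}$ as the basis.
\end{proof}

A space $\U$ of operators is \emph{reflexive} if it contains every $T$ such that $Tf\in[\U f]$ for all $f$.

\begin{thm}\label{t:modules}
Let $\U\subseteq B(\H)$ be a weakly closed linear space with $\U\A_p\subseteq\U$. Then
\begin{equation}\label{e:module}
\U=\{T\in B(\H):TK\subseteq[\U K]\text{ for all }K\in\Lat\A_p\}.
\end{equation}
Every weakly closed left or right $\A_p$-module in $B(\H)$ is reflexive. The weakly closed bimodules are precisely the spaces
\[
\{T\in B(\H):TK\subseteq\phi(K)\text{ for all }K\in\Lat\A_p\},
\]
where $\phi:\Lat\A_p\to\Lat\A_p$ is order preserving.
\end{thm}

\begin{proof}
Let $T$ belong to the right side of \eqref{e:module} and let $f\in\H\otimes\bC^n$. The subspace $N=[(\A_p\otimes I)f]$ has the form \eqref{e:split}, and so
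\[
(T\otimes I)f\in\sum_j[\U K_j]\otimes v_j\subseteq[(\U\otimes I)N]\subseteq[(\U\otimes I)f].
\]
Thus $T$ is in the strong closure of $\U$, which proves \eqref{e:module} and the reflexivity of $\U$. For left modules take adjoints, noting that the reflection $f(x)\mapsto f(-x)$ carries $\A_p^*$ to $\A_p$. For a bimodule take $\phi(K)=[\U K]$. Conversely, each $\phi$ clearly defines a weakly closed bimodule.
\end{proof}

In particular every weakly closed algebra containing $\A_p$ is reflexive.

\section{Closed ideals}\label{s:ideals}
All ideals in this section are two-sided. We begin with the weak$^*$ topology.

\begin{thm}\label{t:wstar}
The map $S\mapsto\I(S)$ is an order isomorphism from the upper sets contained in $Q$ onto the weak$^*$-closed ideals of $\A_p$.
\end{thm}

\begin{proof}
Each $\I(S)$ is an ideal, and in view of \eqref{e:member} only surjectivity needs proof. Let $\J$ be a weak$^*$-closed ideal. We first show that it is invariant under every $\alpha_w$.

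Take $T\in\J$, a weak$^*$-continuous functional $\omega$ on $B(\H)$ annihilating $\J$, and $\epsilon>0$. Consider the bounded continuous function
\[
F(w)=\omega(\alpha_w(T)W_{\epsilon e}),\qquad w=(a,b)\in\bR^2.
\]
For $w\in[0,\epsilon]^2$ the operator here is a multiple of $W_wTW_{\epsilon e-w}\in\J$, and so $F$ vanishes on this square. On the other hand $F$ is an $H^\infty$ function of $a$, and $\overline F$ is an $H^\infty$ function of $b$. Indeed this is clear from \eqref{e:alpha} if $T$ is replaced by $W_z$ with $z\in Q$, and it passes to weak$^*$ limits. Applying the uniqueness theorem for $H^\infty$ in each variable in turn gives $F=0$. Letting $\epsilon\to0$ we obtain $\omega(\alpha_w(T))=0$, and hence $\alpha_w(T)\in\J$.

The closed subspace $\{u\in L^2(\bR^2):W(u)\in\J\}$ is therefore invariant under multiplication by all characters, and so equals $L^2(S_0)$ for a measurable set $S_0$. Let $S=\{z:W_z\in\J\}$, which is an upper set in $Q$. If $z$ is a density point of $S_0$, the averages of $W_w$ over $\{w\in S_0:|w-z|<\epsilon\}$ lie in $\J$ and converge weak$^*$ to $W_z$. Thus $S_0\subseteq S$ up to a null set, and $\J\cap\C_2\subseteq\I(S)\subseteq\J$. Finally, each $T\in\J$ is the weak$^*$ limit of the operators $E_nT\in\J\cap\C_2$.
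\end{proof}

For a function $h:(0,\infty)\to[0,\infty)$ define the weakly closed ideal
\[
\J_h=\{T\in\A_p:TK_{t,s}\subseteq K_{t+h(s),s}\text{ for }t\in\bR,\ 0<s<\infty\}.
\]

\begin{thm}\label{t:weak}
For an upper set $S\subseteq Q$ the weak closure of $\I(S)$ is $\I(\overline{\operatorname{conv}}\,S)$. The map $h\mapsto\J_h$ is a bijection from the concave functions $h:(0,\infty)\to[0,\infty)$ onto the nonzero weakly closed ideals of $\A_p$.
\end{thm}

\begin{proof}
By Theorem \ref{t:wstar} and \eqref{e:shift} we have $\J_h=\I(S_h)$, where
\[
S_h=\{(\lambda,\mu)\in Q:\lambda+s\mu\geq h(s)\text{ for all }s>0\}.
\]
A nonnegative concave function $h$ is the infimum of its affine majorants, and these have nonnegative coefficients. So $S_h$ is nonempty and determines $h$.

Now let $S\subseteq Q$ be a nonempty upper set and let $h(s)=\inf_S\ell_s$, which is concave. A point outside $\overline{\operatorname{conv}}\,S$ is strictly separated from $S$ by a linear functional with nonnegative coefficients. Since $S\subseteq Q$, the separation persists if both coefficients are slightly increased. Hence $S_h=\overline{\operatorname{conv}}\,S$, and $\I(\overline{\operatorname{conv}}\,S)=\J_h$ is weakly closed.

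Let $\U$ be the weak closure of $\I(S)$ and let $z\in\operatorname{conv}S$. For each $s\in[0,\infty]$ there is $z'\in S$ with $\ell_s(z')\leq\ell_s(z)$, and so
\[
W_zK\subseteq W_{z'}K\subseteq[\U K],\qquad K\in\N_s.
\]
Theorem \ref{t:modules} shows that $W_z\in\U$. Thus $\U=\J_h$. Since weakly closed ideals are weak$^*$-closed, the proof is complete.
\end{proof}

\begin{rem}
The unitary $M_{1/2}D_{1/2}$ is in the weak closure of $M_1\A_p+D_1\A_p$ but not in its weak$^*$ closure. So Theorem \ref{t:modules} is false for the weak$^*$ topology. Note also that the closed product of two ideals corresponds to the sum of their upper sets or, for weakly closed ideals, to the sum of their concave functions.
\end{rem}

\section{The Jacobson radical}\label{s:radical}
The radical contains $\A_p\cap\Rad(\Alg\N_s)$ for each $s$. In particular it contains the compact operators of $\A_p$ (see \cite{dav}), and so it is weak$^*$-dense and is not among the ideals just classified.

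Given $K_1,\dots,K_n\in\Lat\A_p$, a basis $v_1,\dots,v_n$ of $\bC^n$ and a unit vector $v\in\bC^n$, we call
\[
d(f)=\dist\Big(f\otimes v,\ \sum_jK_j\otimes v_j\Big),\qquad f\in\H,
\]
a \emph{lattice seminorm}. Clearly $d(f)\leq\|f\|$ and $d(Af)\leq\|A\|d(f)$ for $A\in\A_p$. For an orthonormal basis, $d(f)^2$ is simply a convex combination of the numbers $\dist(f,K_j)^2$.

\begin{thm}\label{t:radical}
For $T\in\A_p$ the following are equivalent.
\medskip

(i) $T\in\Rad\A_p$.

(ii) For every $\epsilon>0$ there is $\delta>0$ such that each unit vector $f$ admits a lattice seminorm $d$ with
\[
d(f)\geq\delta\quad\text{and}\quad d(Tf)\leq\epsilon\,d(f).
\]
\end{thm}

To see the connection with Ringrose's condition, suppose that $\{0\}=K_0\subset\dots\subset K_n=\H$ is an invariant chain for which the diagonal blocks of $T\neq0$ have norm at most $\epsilon$. Then
\[
\dist(Tf,K_{j-1})\leq\epsilon\dist(f,K_{j-1})+\|T\|\dist(f,K_j).
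\]
If $d^2=\sum_jc_j^2\dist(\cdot,K_j)^2$, with $c_{j-1}/c_j=\epsilon/\|T\|$, then $d(f)\geq c_0\|f\|$ and $d(Tf)\leq2\epsilon d(f)$ for all $f$.

The proof of the theorem uses two lemmas. The first plays the part of the interpolation theorems of Lance \cite{lan} for nests and Hopenwasser \cite{hop-int} for commutative lattices.

\begin{lemma}\label{l:interp}
Let $x,y\in\H$ and $\eta>0$, and suppose that
\[
\inf\{\|Ax-y\|:A\in\A_p,\ \|A\|\leq1\}>\eta.
\]
Then $d(y)^2>d(x)^2+\eta^2$ for some lattice seminorm $d$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem there are a unit vector $h$ and $c>0$ such that $|\langle y,h\rangle|>c+\eta$, while $A\mapsto\langle Ax,h\rangle$ has norm less than $c$ on $\A_p$. Since $\A_p$ is weakly closed, the finite rank operators in its preannihilator are dense there for the trace norm. This functional is therefore implemented on $\A_p$ by a finite rank operator of trace norm less than $c$. Thus there are $\xi,\xi'\in\H\otimes\bC^n$ with
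\[
\langle Ax,h\rangle=\langle(A\otimes I)\xi,\xi'\rangle\quad(A\in\A_p),\qquad\|\xi\|^2\leq c\eta,\quad\|\xi'\|^2\leq c/\eta.
\]
Let $N$ be the invariant subspace of $\H\otimes\bC^{n+1}$ generated by $x\oplus\xi$. By Theorem \ref{t:split}, $d(f)=\dist(f\oplus0,N)$ is a lattice seminorm. We have $d(x)^2\leq c\eta$. Also $h\oplus(-\xi')$ is orthogonal to $N$, so that $(c+\eta)^2<d(y)^2(1+c/\eta)$. Hence $d(y)^2>c\eta+\eta^2$.
\end{proof}

\begin{lemma}\label{l:uniform}
If $T\in\Rad\A_p$ and $R>0$ then
\[
\sup\{\|(I-AT)^{-1}\|:A\in\A_p,\ \|A\|\leq R\}<\infty.
\]
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $f_n$ and a bounded sequence $(A_n)$ in $\A_p$ with $f_n=A_nTf_n+o(1)$, where $o(1)$ tends to zero in norm. We may assume that $f_n\to f$ weakly and $A_n\to A$ weak$^*$. Replacing $A_n$ by $(I-AT)^{-1}(A_n-A)$ preserves the relation, so we may also assume that $A=0$.

Put $h_n=f_n-f$. Then
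\begin{equation}\label{e:hn}
f+h_n=A_nTf+A_nTh_n+o(1).
\end{equation}
The sequences $h_n$, $Th_n$ and $A_nTf$ are weakly null and each $E_k$ is compact. So if $k_n\to\infty$ slowly enough, $E_{k_n}$ sends all three to norm null sequences. Applying $E_{k_n}$ to \eqref{e:hn} gives $f=E_{k_n}A_nTh_n+o(1)$. As $\|f+h_n\|=1$, it follows that $\liminf\|h_n\|>0$. Substituting for $f$ in \eqref{e:hn} gives $h_n=B_nTh_n+o(1)$, where
\[
B_n=(A_nT-I)E_{k_n}A_n+A_n.
\]

Choose $l_n$ with $E_{l_n}h_n=h_n+o(1)$ and set
\[
C_n=(I-E_{k_n})E_{l_n}B_n(I-E_{k_n}).
\]
This is a bounded sequence of compact operators in $\A_p$, both $C_n$ and $C_n^*$ tend strongly to zero, and $C_nTh_n=h_n+o(1)$. By the usual gliding hump argument we may pass to a subsequence and find mutually orthogonal finite rank projections $P_n$ with
\[
\|C_n-P_nC_nP_n\|<2^{-n},\qquad\|(I-P_n)Th_n\|<2^{-n}.
\]
Then $C=\sum C_n$ converges strongly to an operator in $\A_p$ which is a compact perturbation of $\sum P_nC_nP_n$. Hence $CTh_n=h_n+o(1)$, and this contradicts the invertibility of $I-CT$.
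\end{proof}

\begin{proof}[Proof of Theorem \ref{t:radical}]
Assume (i). By Lemma \ref{l:uniform} there is $\delta>0$ with $\|f-\epsilon^{-1}ATf\|\geq2\delta$ for all unit vectors $f$ and contractions $A\in\A_p$. Lemma \ref{l:interp} provides $d$ with $d(f)^2>\epsilon^{-2}d(Tf)^2+\delta^2$, and (ii) follows.

Assume (ii), let $A\in\A_p$ be a contraction, and let $c$ be a point of maximal modulus in the spectrum of $AT$. There are unit vectors with $ATf_n-cf_n\to0$. For the corresponding seminorms,
\[
|c|d_n(f_n)\leq d_n(Tf_n)+o(1)\leq\epsilon d_n(f_n)+o(1).
\]
Since $d_n(f_n)\geq\delta$ we have $|c|\leq\epsilon$, and so $r(AT)=0$.
\end{proof}

\section{Ringrose's criterion in the time-frequency plane}\label{s:plane}
Let $\L$ be the lattice of subspaces $L^2(S)$ of $L^2(\bR^2)$, for upper sets $S$. It is the complete lattice generated by the two coordinate nests, and $\B=\Alg\L$ equals $\A_v\overline\otimes\A_v$ (see \cite{ghl}). We identify a measurable set with the projection onto its $L^2$ space. For $X\in B(L^2(\bR^2))$ let
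\[
\beta(X)=\inf_\F\max_E\|EXE\|,
\]
where $\F$ runs over the finite sublattices of $\L$, and $E$ over the \emph{atoms} of $\F$, that is, of the Boolean algebra it generates. A maximal chain in $\F$ has the same atoms, so these are partitions of the plane by finitely many decreasing curves. The function $\beta$ is a seminorm dominated by the norm. On $\B$ it is submultiplicative and dominates the spectral radius.

Let $g(x)=\pi^{-1/4}e^{-x^2/2}$, so that $|\langle W_zg,g\rangle|=e^{-|z|^2/4}$. The Gabor transform
\[
Jf(z)=(2\pi)^{-1/2}\langle f,W_zg\rangle
\]
is an isometry from $\H$ into $L^2(\bR^2)$, and we define
\[
\gamma(T)=\beta(JTJ^*),\qquad T\in B(\H).
\]

For $t\in\bR$ let $\I_t=\I(te+Q)=M_tD_t\A_p$. Let $\I_+$ be the norm closure of $\bigcup_{t>0}\I_t$, which is a weak$^*$-dense ideal of $\A_p$. An operator $T$ is \emph{uniformly continuous} if $w\mapsto\alpha_w(T)$ is norm continuous. Such operators form a C*-algebra containing the $W_z$ and the compact operators.

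\begin{thm}\label{t:plane}
Let $T\in\A_p$.
\medskip

(i) $M_1D_1T\in\Rad\A_p$ if and only if $\gamma(T)=0$. In particular $\gamma$ vanishes on the radical.

(ii) If $T\in\I_+$, then $T\in\Rad\A_p$ if and only if $\gamma(T)=0$.

(iii) If $T$ is uniformly continuous, then $T\in\Rad\A_p$ if and only if $T\in\I_+$ and $\gamma(T)=0$.
\end{thm}

We shall use the theorem of Davidson and Orr \cite{dav-orr}: if a complete lattice is generated by two commuting nests, then the radical of its algebra consists of the operators in the algebra for which the seminorm $\beta$, formed with that lattice, is zero. The operator $JTJ^*$ is not in $\B$, and so the main task is to pass approximately between the two algebras.

A \emph{band of width $t$} is a set $S\setminus(S+te)$, with $S$ an upper set and $t>0$.

\begin{lemma}\label{l:band}
Let $T\in B(\H)$. If every atom $E$ of some finite sublattice either lies in a band or satisfies $\|EJTJ^*E\|\leq\epsilon$, then $\gamma(T)\leq\epsilon$. Also $\gamma(W_{te}T)=\gamma(T)$ for all real $t$.
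\end{lemma}

\begin{proof}
A band $Y$ of width $t$ meets each line parallel to $e$ in a segment of length at most $\sqrt2t$, and so meets each unit square in area at most $2t$. The kernel of $JJ^*$ has modulus $(2\pi)^{-1}e^{-|z-w|^2/4}$. Schur's test gives $\|YJ\|^2=\|YJJ^*Y\|\leq Ct$, with $C$ absolute. Every band is a finite union of arbitrarily narrow bands, and the first assertion follows.

Let $\F$ be a finite sublattice and adjoin the sets $S+te$ for $S\in\F$. A new atom $E'$ lies in $E\cap(\tilde E+te)$ for some atoms $E,\tilde E$ of $\F$. If $E\neq\tilde E$, then $E'$ lies in the symmetric difference of some $S$ and $S+te$, which is a band. Suppose that $E=\tilde E$. Since $JW_{te}f$ is the translate of $Jf$ by $te$, up to a unimodular factor, we have $\|E'JW_{te}TJ^*E'\|\leq\|EJTJ^*E\|$. Thus $\gamma(W_{te}T)\leq\gamma(T)$, and replacing $t$ by $-t$ gives equality.
\end{proof}

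Identify $L^2(\bR^2)$ with $\C_2$ by the unitary $a\mapsto(2\pi)^{-1/2}W(a)$, and write $L_T$ and $R_T$ for left and right multiplication by $T$. Then $Jf$ is the rank one operator $fg^*$, and $JTJ^*=L_TR_p$, where $p=gg^*$. If $T\in\I_t$, then $L_T$ and $R_T$ map $L^2(S)$ into $L^2(S+te)$ for each upper set $S$.

Fix a smooth function $0\leq\psi\leq1$, supported in $[-1,1]^2$ and equal to 1 on $[-\frac12,\frac12]^2$. For $m>0$ let $k_m=\alpha_{\nu_m}(p)$, where $\hat\nu_m(z)=\psi(z/m)$. Then
\begin{equation}\label{e:km}
k_m\in\I_{-m},\qquad\|k_m-p\|_1\to0,\qquad\|k_m-p\|\leq e^{-m^2/16}.
\end{equation}
The second statement holds because $(\nu_m)$ is a bounded approximate identity for $L^1(\bR^2)$. The third holds because $\|k_m-p\|_2^2\leq(2\pi)^{-1}\int_{|z|\geq m/2}e^{-|z|^2/2}dz$. For $T\in\A_p$ put
\[
T_m=L_{W_{me}T}R_{k_m}.
\]
This operator belongs to $\B$, and by \eqref{e:km} and Lemma \ref{l:band},
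\begin{equation}\label{e:Tm}
\|T_m-JW_{me}TJ^*\|\to0,\qquad\beta(T_m)\to\gamma(T).
\end{equation}

\begin{lemma}\label{l:suff}
If $T\in\A_p$ and $\gamma(T)=0$, then $\I_+T\subseteq\Rad\A_p$.
\end{lemma}

\begin{proof}
For $A\in\A_p$ we have $(AT)_m=L_{\alpha_{me}(A)}T_m$, and the first factor is in $\B$. So $\gamma(AT)=0$ by \eqref{e:Tm}. Now let $A\in\I_t$ with $t>0$, and put $X=(AT)^n$ and $m=nt$. Then $\gamma(X)=0$ and $X\in\I_m$. Thus $L_XR_{k_m}\in\B$ and
\[
r(AT)^n\,r(k_m)=r(L_XR_{k_m})\leq\beta(L_XR_{k_m})\leq e^{-n^2t^2/16}\|AT\|^n.
\]
Since 1 is an isolated point of the spectrum of $p$, we have $r(k_m)\to1$. Taking $n$th roots gives $r(AT)=0$. So the left ideal $\I_tT$ lies in the radical, which is norm closed.
\end{proof}

\begin{lemma}\label{l:nec}
If $T\in\Rad\A_p$ then $\gamma(T)=0$.
\end{lemma}

\begin{proof}
Suppose that $\gamma(T)>0$. By Lemma \ref{l:band} we may replace $T$ by a multiple of $W_eT$, and so assume that $T\in\I_1$ and $\|T\|\leq1$. Each $T_m$ then maps $L^2(S)$ into $L^2(S+e)$.
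\medskip

\noindent\underline{Claim 1:} For each $R$ there are $m_0$ and $C$ such that $\|(I-BT_m)^{-1}\|\leq C$ whenever $m\geq m_0$, $B\in\B$ and $\|B\|\leq R$.
\medskip

For a trace class operator $k$ let $\Phi_k:B(\C_2)\to B(\H)$ be the slice map, defined for rank one operators by $\Phi_{uv^*}(B)f=B(fv^*)u$. It is weak$^*$-continuous and linear in $k$, with $\|\Phi_k\|\leq\|k\|_1$ and $\Phi_p(B)=J^*BJ$. Consider the operators
\[
B_{w,z}:X\mapsto W_{w+z}XW_w^*,\qquad w\in\bR^2,\ z\in Q.
\]
Up to scalars these are the products of a translation by $z$ and multiplication by an arbitrary character, and so they span a weak$^*$-dense subspace of $\A_v\overline\otimes\A_v=\B$. We have
\[
\Phi_{k_m}(B_{w,z})=\tr(W_w^*k_m)W_{w+z},
\]
and the coefficient vanishes unless $w\in[-m,m]^2$. Hence $\Phi_{k_m}(\B)\subseteq\I_{-m}$.

It follows that $J^*BJW_{me}$ is within $R\|k_m-p\|_1$ of $\A_p$. By Lemma \ref{l:uniform} the operators $I-J^*BJW_{me}T$ have uniformly bounded inverses for large $m$. The identity
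\begin{equation}\label{e:swap}
(I-XY)^{-1}=I+X(I-YX)^{-1}Y
\end{equation}
gives the same for $I-BJW_{me}TJ^*$, and the claim follows from \eqref{e:Tm}.
\medskip

\noindent\underline{Claim 2:} For each large integer $m$ there is a square $Y_m$ such that every chain of $m$ upper sets has an atom $E$ with $\|EY_mT_mY_mE\|>\gamma(T)/2$.
\medskip

Otherwise, for each square $[-N,N]^2$ there is a chain for which all these norms are at most $\gamma(T)/2$. A nontrivial upper set is the region above a 1-Lipschitz graph over the line $\lambda+\mu=0$. By the Arzel\`a--Ascoli theorem a subsequence of the chains therefore converges, in the strong operator topology, to a chain in $\L$. This gives $\beta(T_m)\leq\gamma(T)/2$, which contradicts \eqref{e:Tm} for large $m$.
\medskip

Now let $X=\bigoplus_mY_mT_mY_m$, the sum being over these integers $m$. It belongs to the algebra $\bigoplus\B$ of bounded sequences in $\B$. Let $B=\bigoplus B_m$ be in this algebra. Each $B_mY_mT_mY_m$ is nilpotent, since $T_m$ advances supports by $e$ and $Y_m$ is bounded. By Claim 1, applied to $Y_mB_mY_m$, and \eqref{e:swap}, the inverses of $I-B_mY_mT_mY_m$ are uniformly bounded. Thus $I-BX$ is invertible for every $B$, and $X\in\Rad\bigoplus\B$.

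We have $\bigoplus\B=\Alg\bigoplus\L$, and this lattice is generated by two commuting nests. These are the ordinal sum of the first coordinate nests, and the ordinal sum of the second coordinate nests taken in the opposite order. By the Davidson--Orr theorem there is a finite chain for which all the diagonal blocks of $X$ have norm less than $\gamma(T)/2$. This contradicts Claim 2 when $m$ exceeds the length of the chain.
\end{proof}

\begin{lemma}\label{l:uc}
Every uniformly continuous operator $T$ in $\Rad\A_p$ belongs to $\I_+$.
\end{lemma}

\begin{proof}
For $s,t\geq0$ let $\Pi_{s,t}$ be the Poisson average $\alpha_\nu$ with $\hat\nu(z)=e^{-s|\lambda|-t|\mu|}$. Checking on the generators shows that it is a contractive unital endomorphism of $\A_p$. We first prove that
\begin{equation}\label{e:poisson}
\|\Pi_{s,t}(T)\|\to0\quad\text{as }st\to\infty.
\end{equation}

Suppose that $\|\Pi_{s_n,t_n}(T)\|\geq c>0$ and $r_n=\sqrt{s_nt_n}\to\infty$. Unitary dilations of the line implement the automorphisms $W_{(\lambda,\mu)}\mapsto W_{(a\lambda,\mu/a)}$, $a>0$. So there are unitary automorphisms $\theta_n$ of $\A_p$ such that $\rho_n=\Pi_{r_n,r_n}\circ\theta_n$ satisfies $\|\rho_n(T)\|\geq c$. Translating the Poisson kernel gives
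\begin{equation}\label{e:slow}
\|\alpha_w(\rho_n(A))-\rho_n(A)\|\leq C|w|\,\|A\|/r_n.
\end{equation}
For the standard Gaussian measure $\nu$ there is the identity
\[
\alpha_\nu(X)=\frac1{2\pi}\int\langle\alpha_{-w}(X)g,g\rangle\,\alpha_w(p)\,dw,
\]
which can be checked on the operators $W_z$ (see Werner \cite{wer}). It implies that $\|\alpha_\nu(X)\|\leq\sup_w|\langle\alpha_w(X)g,g\rangle|$. Using \eqref{e:slow}, and composing $\rho_n$ with a suitable $\alpha_{w_n}$, we may therefore assume that $|\langle\rho_n(T)g,g\rangle|\geq c/2$.

Fix a free ultrafilter. By \eqref{e:slow} the weak limit of $\rho_n(A)$ along it commutes with every $W_w$, and so is a scalar $\chi(A)I$. Also $\|\rho_n(A)E_k-E_k\rho_n(A)\|\to0$ for each $k$. Since $E_k$ is compact, $\rho_n(A)E_kf\to\chi(A)E_kf$ in norm, and hence the convergence is strong. Thus $\chi$ is a character of $\A_p$ with $\chi(T)\neq0$. This contradiction proves \eqref{e:poisson}.

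By uniform continuity $\Pi_{s,0}(T)\to T$ in norm as $s\to0$. Since
\[
\|\Pi_{0,t}(T)\|\leq\|\Pi_{s,t}(T)\|+\|T-\Pi_{s,0}(T)\|,
\]
we have $\Pi_{0,t}(T)\to0$ as $t\to\infty$, and similarly $\Pi_{t,0}(T)\to0$. So $T$ is the norm limit of $({\rm id}-\Pi_{t,0})({\rm id}-\Pi_{0,t})(T)$. These operators are in $\I_+$, because a finite measure on $\bR$ of total mass zero is a norm limit of measures whose transforms vanish near the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
Part (i) follows from Lemmas \ref{l:band}, \ref{l:suff} and \ref{l:nec}. If $T\in\I_+$ and $\gamma(T)=0$, then for each $A\in\A_p$ we have $(AT)^2\in\I_+T\subseteq\Rad\A_p$, and so $r(AT)=0$. This proves (ii), and (iii) follows from Lemma \ref{l:uc}.
\end{proof}

\begin{rem}
The condition $T\in\I_+$ cannot be omitted. Multiplication by $(x+i)^{-1}$ is a uniformly continuous operator $T$ which is not quasinilpotent. However $M_1D_1T\in\Rad\A_v$, by Ringrose's theorem, and so $\gamma(T)=0$.
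\end{rem}

The subspaces in $\Lat\A_p$ correspond to half-planes. We now show that curved boundaries are needed.

\begin{prop}\label{p:example}
There is an operator in $\Rad\A_p$ which is not in the norm closed span of the radicals of the nest algebras $\Alg\N_s$, $0\leq s\leq\infty$.
\end{prop}

\begin{proof}
Let $A=W_eE_1$, a nonzero compact operator in $\I_1$. Let $X=JAJ^*$, let $X_R$ be its compression to $[-R,R]^2$, and put $\epsilon_R=\|X-X_R\|$. Choose $R_n\uparrow\infty$ with $\sum\epsilon_{R_n}<\infty$. Then choose points $z_n=(t_n^2,-t_n)$, with $0<t_n\uparrow\infty$, such that the squares $z_n+[-R_n,R_n]^2$ are disjoint. Writing $U_n=L_{W_{z_n}}$, we have $J\alpha_{z_n}(A)J^*=U_nXU_n^*$. It follows that
\[
T=\sum_n\alpha_{z_n}(A)
\]
converges strongly to an operator in $\I_1$, and that $JTJ^*$ is a compact perturbation of the orthogonal sum $\sum U_nX_{R_n}U_n^*$. In particular $\alpha_{-z_n}(T)\to A$ weakly.

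Let $S=\bigcup(z_n+Q)$. The bands $Y_t=(S-te)\setminus(S+te)$ increase to the whole plane. Since the points $z_n$ are pairwise incomparable, $Y_t$ contains every square $z_n+[-R,R]^2$ once $t>R$. So the compression of $JTJ^*$ to the complement of $Y_t$ has norm at most $\epsilon_R+o(1)$ as $t\to\infty$. By Lemma \ref{l:band} we have $\gamma(T)=0$, and so $T\in\Rad\A_p$.

On the other hand $\ell_s(z_n)$ tends to $+\infty$ or $-\infty$ for each $s\in[0,\infty]$. If $P$ is the projection onto a member of $\N_s$, then by \eqref{e:shift} the projections $\alpha_{-z_n}(P)$ tend strongly to $0$ or $I$. Hence $\alpha_{-z_n}(PBP^\perp)\to0$ weakly for every operator $B$. By Ringrose's theorem the operators $PBP^\perp$ span a dense subspace of $\Rad(\Alg\N_s)$. Since $\alpha_{-z_n}(T)$ does not tend weakly to zero, the proposition follows.
\end{proof}

\subsection{Further directions}
We close with three questions which the results above leave open.
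\medskip

Question 1. \emph{Can the seminorm in Theorem \ref{t:radical} be chosen independently of $f$, if pointwise limits of lattice seminorms are allowed?} For $T$ in the radical this would give equivalent Hilbert norms in which the unit ball of $\A_p$ acts contractively and $T$ is arbitrarily small.
\medskip

Question 2. \emph{Which order preserving maps of $\Lat\A_p$ have the form $K\mapsto[\U K]$ for a bimodule $\U$?} Theorem \ref{t:weak} gives the answer when $\U\subseteq\A_p$.
\medskip

Question 3. \emph{For which other Lie semigroup algebras does Theorem \ref{t:split} hold?} For any such algebra the proof of Theorem \ref{t:modules} shows that all weakly closed right modules are reflexive.

\end{document}
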